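\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand\R{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\bu{{\mathbf u}}
\newcommand\bb{{\mathbf b}}
\newcommand\ep{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}

\begin{frontmatter}
\title{Endpoint regularity criteria for the 3D axisymmetric Navier-Stokes equations without decay of the circulation at the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For axisymmetric Navier-Stokes flows, the known regularity criteria on the size of the circulation $ru^\theta$ ask it to decay at the axis. We prove criteria at the endpoint, with no decay, no logarithm and no assumption on the meridional flow. A solution is regular if $|ru^\theta|\le\ep$ near the axis and $\ep(\ep+K)$ is below an absolute constant, where $K$ is a scale-invariant bound for the variation of the swirl. In particular, a vortex tube of small circulation and bounded slope cannot produce a singularity, however fast its core shrinks. The proof subtracts from $\omega^\theta/r$ an explicit nonlocal quadratic corrector, which removes the loss caused by the failure of the two-dimensional Hardy inequality.
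\end{abstract}
\end{frontmatter}

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{NS}
\partial_t\bu+(\bu\cdot\nabla)\bu-\Delta\bu+\nabla p=0,\qquad \nabla\cdot\bu=0,\qquad \bu|_{t=0}=\bu_0
\end{equation}
in $\R^3$. Leray's weak solutions \cite{Leray} are smooth if they lie in a Prodi-Serrin class $L^p_tL^q_x$, $\frac2p+\frac3q\le1$ \cite{ESS,Prodi,Serrin}. No bound with this scaling is known for general solutions. There is one for axisymmetric solutions
$$
\bu=u^r(t,r,x_3)\mathbf e_r+u^\theta(t,r,x_3)\mathbf e_\theta+u^3(t,r,x_3)\mathbf e_3,\qquad r=\sqrt{x_1^2+x_2^2}.
$$
Their vorticity has the components $\omega^r=-\partial_3u^\theta$, $\omega^\theta=\partial_3u^r-\partial_ru^3$ and $\omega^3=\frac1r\partial_r(ru^\theta)$. In the notation of Chen, Fang and Zhang \cite{CFZ}, put
$$
\bb=u^r\mathbf e_r+u^3\mathbf e_3,\qquad \Theta=ru^\theta,\qquad \Gamma=\frac{\omega^\theta}{r},\qquad \Phi=\frac{\omega^r}{r}.
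$$
Then
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\cL\Theta&:=\Big(\partial_t+\bb\cdot\nabla-\Delta+\frac2r\partial_r\Big)\Theta=0,\\
\cM\Gamma&:=\Big(\partial_t+\bb\cdot\nabla-\Delta-\frac2r\partial_r\Big)\Gamma=\frac{\partial_3(\Theta^2)}{r^4}=-\frac{2\Theta\Phi}{r^2}.
\end{aligned}\right.
\end{equation}
The first equation gives $\|\Theta(t)\|_\infty\le\|\Theta_0\|_\infty$. If $\Theta=0$, the second gives global regularity \cite{Lady,UY}. The central question is how much of the flow is controlled by the bound on $\Theta$.

By an energy estimate for the pair $(\Phi,\Gamma)$, it was shown in \cite{CFZ} that $\bu$ is regular if
$$
r^du^\theta\in L^p_tL^q_x,\qquad \frac2p+\frac3q\le1-d,\quad q>\frac{3}{1-d},\quad 0\le d<1 .
$$
Anisotropic versions are in \cite{FCZ}. The a priori bound is the excluded endpoint $d=1$, and later work has approached it through the condition
\begin{equation}\label{log}
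|\Theta|\le c\,|\ln r|^{-\gamma}\quad\text{near the axis}.
\end{equation}
Lei and Zhang \cite{LZ} reached $\gamma=2$, Wei \cite{Wei} reached $\gamma=\frac32$, and Palasek \cite{Palasek} reached $\gamma=\frac54$ (see also \cite{Zhou}). The main obstruction is the term
\begin{equation}\label{bad}
\int_{\R^3}\frac{\Theta}{r^2}\,\Phi\,\Gamma\,dx .
\end{equation}
Neither $\Phi$ nor $\Gamma$ vanishes on the axis, while outside a thin vortex core $\Theta$ can be almost constant over arbitrarily many dyadic scales. It is pointed out in \cite{Palasek} that, because of \eqref{bad}, any $\gamma<1$ appears to need new ideas, and an absolute threshold for $\Theta$ even more so. A second group of results dispenses with \eqref{log}, or allows any $\gamma>0$, but assumes a critical or nearly critical bound on the meridional flow $\bb$ \cite{CSTY,KNSS,LZ11,LiPan,QZ}.

Here we obtain criteria with $\gamma=0$ in which $\bb$ is arbitrary. We write $\overline\Theta(t,r,x_3)=2r^{-2}\int_0^r\Theta(t,s,x_3)\,s\,ds$ for the mean of $\Theta$ over a horizontal disc.

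\begin{thm}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $T<\infty$, and let $\bu\in C([0,T);H^2)\cap L^2_{loc}([0,T);H^3)$ be an axisymmetric solution of \eqref{NS} with $ru_0^\theta\in L^\infty$. Let $\alpha,\ep,K>0$ satisfy
\begin{equation}\label{small}
|ru^\theta|\le\ep\quad\text{for } r\le\alpha,\ 0<t<T,
\end{equation}
and $\ep(\ep+K)\le c_0$. Suppose that one of the following conditions holds throughout $0<t<T$.
\begin{enumerate}
\item[(1)] For some $0\le g\in L^1(0,T)$ and all $f\in H^1(\R^3)$,
\begin{gather}
\sup_{x_3}\int_0^\alpha|\Theta-\overline\Theta|^2\,\frac{dr}{r}\le K^2,\label{osc}\\
\int_{r\le\alpha}|r\omega^r|^2f^2\,dx\le K^2\int_{\R^3}|\nabla f|^2dx+g(t)\int_{\R^3}f^2dx.\label{form}
\end{gather}
\item[(2)] For some constant $\Lambda\ge0$,
\begin{equation}\label{ray}
\omega^3\ge-\Lambda\quad\text{for } r\le\alpha,\qquad\quad \sup_{x_3}\int_0^\alpha|\omega^r|\,r\,dr\le K .
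\end{equation}
\end{enumerate}
Then $\bu$ can be continued smoothly beyond $T$.
\end{thm}

Both $\ep$ and $K$ are invariant under the Navier-Stokes scaling. The threshold $c_0$ does not depend on $\alpha$, $g$, $\Lambda$ or the data. By the maximum principle, \eqref{small} holds if $\|ru_0^\theta\|_\infty\le\ep$. A range of scales on which $\Theta$ is constant contributes only $O(\ep)$ to $K$, however long it is.

The proof does not estimate \eqref{bad}. It removes this term by a change of unknown. From radial averages of $\Theta$ we build an explicit quadratic expression $\Psi$ such that, near the axis,
\begin{equation}\label{idea}
\frac{\Theta^2}{2r^2}=\cL\Psi+\frac r2\,\partial_rR+\text{errors};
\end{equation}
see Lemma \ref{corrector}. The source in the equation for $W=\Gamma-2r^{-2}\partial_3\Psi$ is then in divergence form, so no Hardy inequality for $W$ is needed. Two further facts make this useful. First, radial averages commute with the linear strain $(x_1,x_2,-2x_3)$. Hence the rate $u^r/r$ at which the vortex is compressed never appears undifferentiated. Second, the averages of $\Theta$ are damped at the rate $r^{-2}$ even where $\Theta$ is constant. Used as weights, they give for $\Phi$ a time-integrated substitute for the missing Hardy inequality; see Lemma \ref{Hest}.

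Modifying $\omega^\theta/r$ by a nonlocal function of a transported scalar is an idea of Hmidi and Rousset \cite{HR}, who used a linear corrector for the Boussinesq system. Quadratic changes of unknown go back to the normal forms of Shatah \cite{Shatah}. The underlying energy scheme is that of \cite{CFZ}, a form-boundedness condition (on $u^\theta$ itself) appears in \cite{LZ}, and Lemma \ref{trace} refines a trace inequality of \cite{Palasek}.

\begin{rem}
The model case is a collapsing vortex tube. Near the axis let
$$
\Theta=\ep\big(1-e^{-r^2/\delta(t,x_3)^2}\big),\qquad \delta>0,\quad |\partial_3\delta|\le1 .
$$
Then \eqref{ray} holds with $\Lambda=0$ and $K=\ep$, whatever the rate at which $\delta\to0$ and whatever the set on which this happens. On the other hand, if $\inf\delta=0$, then $\Theta$ has no uniform modulus of continuity at the axis, and \eqref{log} fails for every $\gamma>0$.
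\end{rem}

\begin{rem}
We do not prove that smallness of $\|ru^\theta_0\|_\infty$ alone implies regularity. Theorem \ref{main} trades the decay in \eqref{log} for critical bounds on the variation of $\Theta$, and neither hypothesis implies the other. The theorem does show that, for small circulation, the thinness of a vortex core cannot by itself cause a singularity.
\end{rem}

We record three consequences, with $\bu$ as in Theorem \ref{main}. The first is in terms of standard critical norms. We denote by $L^{3,w}$ the weak $L^3$ space.

\begin{cor}\label{cornorm}
There is an absolute $c_1>0$ such that $\bu$ can be continued beyond $T$ if \eqref{small} holds, $\ep(\ep+K)\le c_1$, and
\begin{equation}\label{norms}
\sup_{t,x_3}\int_0^\alpha|\omega^3|\,r\,dr+\sup_t\|r\omega^r1_{r\le\alpha}\|_{L^{3,w}(\R^3)}\le K .
\end{equation}
\end{cor}

In the second, the only condition on size is the endpoint $d=1$ itself.

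\begin{cor}\label{corcone}
Suppose that $|\omega^r|\le L\omega^3+\Lambda$ for $r\le\alpha$ and $0<t<T$, with constants $L\ge1$ and $\Lambda\ge0$. If $3L\|ru_0^\theta\|_\infty^2\le c_0$, then $\bu$ can be continued beyond $T$.
\end{cor}

For positive swirl, $\omega^3\ge0$ is Rayleigh's condition of centrifugal stability. Lei, Ren and Tian \cite{LRT} proved regularity, without symmetry or smallness, when the whole vorticity stays in a double cone wherever it is large. Corollary \ref{corcone} leaves $\omega^\theta$ free.

In the third, no smallness is assumed.

\begin{cor}\label{corrate}
Suppose that condition (1), condition (2) or \eqref{norms} holds with some finite $K$. If $ru^\theta\to0$ as $r\to0$, uniformly in $(t,x_3)$ and at any rate, then $\bu$ can be continued beyond $T$.
\end{cor}

Section \ref{S2} contains known facts, three identities and the trace inequality. In Section \ref{S3} we construct the corrector and derive the a priori estimates. The criteria are proved in Section \ref{S4}.

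\medskip
\textbf{Notations.} We use the variables $y=r^2/2$ and $z=x_3$, so that $dx=2\pi\,dy\,dz$ on axisymmetric functions. Subscripts $y,z$ denote derivatives, $\int$ is the integral in $dy\,dz$ over $y>0$, and $\|\cdot\|$ is the corresponding $L^2$ norm. We set
$$
U=\frac{u^r}{r},\qquad D=y\partial_y,\qquad X=\frac1y\partial_z,\qquad \{U,\varphi\}=U_z\varphi_y-U_y\varphi_z,
$$
$$
[\varphi]=\|\varphi\|_\infty+\sup_z\Big(\int_0^\infty\varphi^2\,\frac{dy}{y}\Big)^{1/2}.
$$
The constants $c$, $C$ and those implied by $\lesssim$ are absolute. The constant $C_*$ may depend on $\alpha,\ep,K,\Lambda$ and $\|\Theta_0\|_\infty$, but not on $t$.

\section{Preliminaries}\label{S2}
In the variables $(y,z)$ we have
$$
|\nabla f|^2=2yf_y^2+f_z^2,\qquad \Delta=2y\partial_y^2+2\partial_y+\partial_z^2,\qquad \bb\cdot\nabla=2UD+u^3\partial_z,
$$
$$
\cL=\partial_t+\bb\cdot\nabla-2y\partial_y^2-\partial_z^2,\qquad \cM=\cL-4\partial_y,
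$$
and
\begin{equation}\label{basic}
\Theta_y=\omega^3,\quad u^3_y=U_z-\Gamma,\quad u^3_z=-2U-2DU,\quad \cM\Gamma=X\Big(\frac{\Theta^2}{4y}\Big).
\end{equation}
We shall use the following known results.

\begin{lem}\label{known}
Let $\bu$ be a solution in the class of Theorem \ref{main}.
\begin{enumerate}
\item[i)] For $0<t<T$ the functions $U$, $u^\theta/r$, $u^3$, $\Gamma$ are smooth in $(t,y,z)$ up to $y=0$ and belong to every $H^m(\R^3)$ \cite{LW}. Moreover $\|\Theta(t)\|_\infty\le\|\Theta_0\|_\infty$, $|U|+|u^\theta|/r\lesssim|\nabla\bu|$, and $\int_0^T\|\nabla\bu\|^2dt<\infty$.
\item[ii)] $\|\nabla U\|\lesssim\|\Gamma\|$ and $\|U_y\|\le\|\nabla^2U\|\lesssim\|\Gamma_z\|$, where $\nabla^2$ is the Hessian in $\R^3$ \cite{CFZ,Wei}.
\item[iii)] If $\sup_{t<T}\|\Gamma(t)\|<\infty$, then $\bu$ can be continued beyond $T$ \cite[Lemma 3.1]{CFZ}.
\end{enumerate}
\end{lem}

For $s>0$ let $f_{(s)}(y,z)=f(sy,z)$. Then $X(f_{(s)})=s(Xf)_{(s)}$, and
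\begin{equation}\label{dil}
\begin{gathered}
\|f_{(s)}\|_{L^p}=s^{-1/p}\|f\|_{L^p},\qquad \|\sqrt y\,\partial_yf_{(s)}\|=\|\sqrt yf_y\|,\qquad [f_{(s)}]=[f],\\
\Big\|\frac{f_{(s)}}{\sqrt y}\Big\|=\Big\|\frac f{\sqrt y}\Big\|,\qquad \Big\|\frac{f_{(s)}-f}{\sqrt y}\Big\|\le|\ln s|\,\|\sqrt yf_y\| .
\end{gathered}
\end{equation}
The last inequality follows from $f_{(s)}-f=\int_1^s(Df)_{(\sigma)}\,d\sigma/\sigma$. We define inward and outward averages by
$$
\cA f=\int_0^1f_{(s)}\,ds=\frac1y\int_0^yf\,dy',\qquad \cB f=\int_1^\infty f_{(s)}\frac{ds}{s^2}=y\int_y^\infty f\,\frac{dy'}{y'^2}.
$$
They commute with $D$ and $\partial_z$, and $D\cA=1-\cA$, $D\cB=\cB-1$. By \eqref{dil} and Minkowski's inequality, $\|\cA f\|\le2\|f\|$ and $\|\nabla\cA f\|\le2\|\nabla f\|$.

\begin{lem}\label{ident}
Let $\varphi,f,w$ be smooth up to $y=0$, with $f$ decaying at infinity and $w$, $\nabla w$ bounded. Then
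\begin{gather}
\cM X\varphi=X\cL\varphi-2\{U,\varphi\},\label{comm}\\
\int f\,\cM f=\frac12\frac d{dt}\|f\|^2+\|\nabla f\|^2+\int_\R f^2|_{y=0}\,dz,\label{en}
\end{gather}
and
\begin{equation}\label{wen}
\begin{aligned}
\frac d{dt}\int wf^2={}&\int(\cL w)f^2+2\int wf\,\cM f-2\int w|\nabla f|^2-4\int f\,\nabla w\cdot\nabla f\\
&-4\int w_yf^2-2\int_\R(wf^2)|_{y=0}\,dz .
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
We have $\partial_z\cL\varphi=\cL\varphi_z+2U_zD\varphi+u^3_z\varphi_z$ and $\cL(yF)=y\cM F+2UyF$. Taking $F=X\varphi$ and using the formula for $u^3_z$ in \eqref{basic}, we get \eqref{comm}. Next,
$$
(\partial_t+\bb\cdot\nabla)(wf^2)=(\cL w+\Delta w-2w_y)f^2+2wf(\cM f+\Delta f+2f_y).
$$
Integration by parts gives \eqref{wen}, and $w=1$ gives \eqref{en}.
\end{proof}

In the next lemma the supremum in $z$ stands outside the radial integral. This allows the radius of the core to depend on $z$.

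\begin{lem}\label{trace}
For every $\varphi$ with $[\varphi]<\infty$,
\begin{equation}\label{tr1}
\Big\|\frac{\varphi\,U_z}{\sqrt y}\Big\|\lesssim[\varphi]\,\|\nabla\Gamma\| .
\end{equation}
If moreover $\varphi$ is smooth and vanishes at $y=0$, then
\begin{equation}\label{tr2}
\Big|\int\{U,\varphi\}f\Big|\lesssim[\varphi]\,\|\nabla\Gamma\|\,\|\nabla f\| .
\end{equation}
\end{lem}
\begin{proof}
Let $U_0(z)=U|_{r=0}$. Since $\int_{\R^2}\xi_3^2|\xi|^{-4}d\xi_1d\xi_2=\pi$, the Cauchy-Schwarz inequality and Plancherel's theorem give, as in \cite{Palasek},
$$
\|U_0'\|_{L^2(\R)}\lesssim\|\nabla^2U\| .
$$
With $\delta_rF(r,z)=F(r,z+r)-F(r,z)$, write
$$
U_z=\frac{\delta_rU_0}{r}+\frac{\delta_r(U-U_0)}{r}+\Big(U_z-\frac{\delta_rU}{r}\Big).
$$
The first term is bounded by a multiple of the Hardy-Littlewood maximal function of $U_0'$. That function is independent of $r$, and its $L^2(\R)$ norm is $\lesssim\|\nabla^2U\|$. For the other two terms we use
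$$
|U-U_0|\le y\,\cA|U_y|,\qquad \|U_z-r^{-1}\delta_rU\|_{L^2_z}\le r\|U_{zz}\|_{L^2_z}.
$$
Thus their norms in $L^2(dr\,dz/r)$ are $\lesssim\|U_y\|+\|U_{zz}\|$. Multiply by $\varphi$, using the integral part of $[\varphi]$ for the first term and $\|\varphi\|_\infty$ for the others. Lemma \ref{known} ii) then gives \eqref{tr1}. Finally,
$$
\int\{U,\varphi\}f=-\int\varphi\,(U_zf_y-U_yf_z),
$$
so \eqref{tr2} follows from \eqref{tr1} and $\|U_y\|\lesssim\|\nabla\Gamma\|$.
\end{proof}

\section{The corrector and the a priori estimates}\label{S3}
In this section we assume only \eqref{small} and \eqref{osc}, with $K\ge\ep$. Fix a smooth function $0\le\chi(y)\le1$ that equals $1$ for $r\le\alpha/2$ and $0$ for $r\ge\alpha$. Define
$$
G=G_0=\chi\Theta,\qquad G_1=\cA G,\qquad G_2=2\int_0^1(1-s)G_{(s)}\,ds,
$$
$$
h=G_0-G_1,\qquad k=G_1-G_2 .
$$
Then $|G_j|\le\ep$, and differentiation gives
\begin{equation}\label{DG}
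DG_1=h,\qquad DG_2=2k,\qquad Dk=h-2k,\qquad k=\int_0^1s\,h_{(s)}\,ds .
\end{equation}
We have $h=\Theta-\overline\Theta$ for $r\le\alpha/2$, and $|h|\lesssim\ep\alpha^2/r^2$ for $r\ge\alpha/2$. Hence
\begin{equation}\label{hk}
[h]+[k]\lesssim K .
\end{equation}
For $0<t<T$, each $G_j$ is smooth up to $y=0$ and vanishes there. For $r\ge\alpha$ it has the form $a(t,z)y^{-1}+a'(t,z)y^{-2}$, with coefficients in every $H^m(\R)$. Together with Lemma \ref{known} i), this justifies the integrations by parts below.

The errors will be measured by
$$
S=\cA|u^3_y|\cdot\cA|G_z|,\qquad E=\frac{|e_0|}{y}+\cA\frac{|e_0|}{y}+\ep\,\cA|U_y|+S,\qquad \Sigma=\|E\|+K\|\nabla\Gamma\|,
$$
where $e_0=\cL G=2y\Theta(U\chi'-\chi'')-4y\chi'\omega^3$. The function $e_0$ is supported in $\alpha/2\le r\le\alpha$ and satisfies $|e_0|\le C_*|\nabla\bu|$. Therefore
\begin{equation}\label{Sigma}
\Sigma\le CK\|\nabla\Gamma\|+\|S\|+C_*\|\nabla\bu\| .
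\end{equation}

\begin{lem}\label{avg}
For $j=0,1,2$,
\begin{equation}\label{Gj}
\cL G_j=\frac{2j}{y}(DG_j-G_j)+e_j,\qquad |e_j|\lesssim yE .
\end{equation}
\end{lem}
\begin{proof}
The case $j=0$ is the definition of $e_0$. For $j=1,2$ write $G_j=\cA_jG=\int_0^1m_j(s)G_{(s)}ds$, with $m_1=1$ and $m_2=2(1-s)$. Let $L_0=2y\partial_y^2=\frac2y(D^2-D)$. Since $G|_{y=0}=0$, integration by parts gives
$$
\cA_1L_0G=\frac2y(DG-G),\qquad \cA_2L_0G=\frac4y(G-2G_1).
$$
By \eqref{DG}, $L_0G_1=\frac2y(DG-2h)$ and $L_0G_2=\frac4y(h-3k)$. Subtracting, we find
$$
\cA_jL_0G-L_0G_j=\frac{2j}y(DG_j-G_j).
$$
So the equation in \eqref{Gj} holds with
\begin{align*}
e_j=\cA_je_0&+2\int_0^1m_j(s)\,(U-U_{(s)})\,s\,\partial_sG_{(s)}\,ds\\
&+\int_0^1m_j(s)\,(u^3-u^3_{(s)})\,(G_z)_{(s)}\,ds .
\end{align*}
The first term is $\lesssim y\cA(|e_0|/y)$. For $s\le1$ and any $F$ we have $|F-F_{(s)}|\le y\cA|F_y|$, so the third term is $\lesssim yS$. In the second we integrate by parts in $s$. There are no boundary terms, and the result is $\lesssim\ep y\cA|U_y|$.
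\end{proof}

In place of $\Phi=-\frac12X\Theta$ we work with $H=Xh$. We also put
$$
w=\sum_{j=0}^2G_j^2,\qquad Q=\sum_{j=0}^2\Big(\frac{G_j^2}{y}+|\nabla G_j|^2\Big),\qquad Y^2=\int QH^2 .
$$
The quantity $Y^2$ contains the Hardy integral $\int G^2H^2/y$. It is recovered below as a dissipation term.

\begin{lem}\label{Hest}
For $0<t<T$,
\begin{gather}
\frac d{dt}\|H\|^2+\|\nabla H\|^2\lesssim\Sigma^2,\label{H1}\\
\frac d{dt}\int wH^2+cY^2\lesssim\ep^2\big(\|\nabla H\|^2+\Sigma^2\big).\label{H2}
\end{gather}
\end{lem}
\begin{proof}
Let $N=XG_1$. Since $h=DG_1$, we have $H=N+yN_y$, that is, $N=\cA H$. By Lemma \ref{avg}, $\cL h=-\frac2y(h-G_1)+e_0-e_1$. So \eqref{comm} gives
$$
\cM H=-2N_y+\mathcal F,\qquad \mathcal F=\partial_z\frac{e_0-e_1}{y}-2\{U,h\}.
$$
By \eqref{tr2}, \eqref{hk} and \eqref{Gj},
\begin{equation}\label{F}
\Big|\int\mathcal Ff\Big|\lesssim\Sigma\,\|\nabla f\| .
\end{equation}
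As $N=H$ at $y=0$,
$$
-2\int N_yH=\int_\R H^2|_{y=0}\,dz-2\int yN_y^2 .
$$
This boundary term cancels the one in \eqref{en}, and \eqref{H1} follows.

For \eqref{H2}, we compute from \eqref{Gj}
$$
\cL(G_j^2)=-\frac4y\Big((DG_j)^2-jG_jDG_j+jG_j^2\Big)-2(\partial_zG_j)^2+2G_je_j .
$$
The form $a^2-jab+jb^2$ is positive definite for $j=1,2$, and $G_0=G_1+DG_1$. Hence
$$
\cL w\le-cQ+C\ep yE .
$$
We apply \eqref{wen} with $f=H$. Since $yH=h_z$, we have $\int yEH^2\lesssim\|E\|Y$. Since $w|_{y=0}=0$, the second line of \eqref{wen} equals $8\int wHH_y$. Also $|\nabla w|+w/\sqrt y\lesssim\ep Q^{1/2}$. It follows that
$$
\int\Big(|H||\nabla w||\nabla H|+w|H||H_y|+w|H||N_y|\Big)\lesssim\ep Y\|\nabla H\|
$$
and $\|\nabla(wH)\|\lesssim\ep Y+\ep^2\|\nabla H\|$. Using \eqref{F} with $f=wH$, we arrive at
$$
\frac d{dt}\int wH^2+cY^2\lesssim\ep Y\big(\|\nabla H\|+\Sigma\big)+\ep^2\Sigma\|\nabla H\| .
$$
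Young's inequality gives \eqref{H2}.
\end{proof}

\begin{lem}\label{quad}
For $i,j\in\{0,1,2\}$,
\begin{equation}\label{q1}
\Big\|\frac{G_i\,XG_j}{\sqrt y}\Big\|\lesssim Y+\ep\|\nabla H\|,\qquad \Big\|\frac{\partial_zG_j}{\sqrt y}\Big\|_{L^4}^2\lesssim\ep\|\nabla H\| .
\end{equation}
For $i,j\in\{1,2\}$,
\begin{equation}\label{q2}
\|X(G_iG_j)\|\lesssim\ep\|H\|,\qquad \|\nabla X(G_iG_j)\|\lesssim Y+\ep\|\nabla H\| .
\end{equation}
\end{lem}
\begin{proof}
We have
$$
XG_0=H+\cA H,\qquad XG_1=\cA H,\qquad XG_2=\int_0^1(1-s^2)H_{(s)}\,ds.
$$
So by \eqref{dil}, with $(\lambda_0,\lambda_1,\lambda_2)=(2,1,\frac23)$,
$$
\|XG_j\|\lesssim\|H\|,\qquad \|\nabla XG_j\|+\Big\|\frac{XG_j-\lambda_jH}{\sqrt y}\Big\|\lesssim\|\nabla H\| .
$$
This gives the first inequalities in \eqref{q1} and \eqref{q2}. For the second inequality in \eqref{q1}, apply
$$
\int_\R F_z^4\,dz\le9\|F\|_\infty^2\int_\R F_{zz}^2\,dz
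$$
to $F=G_j$, divide by $y^2$ and integrate in $y$. Finally,
\begin{align*}
\sqrt y\,\partial_y(G_iXG_j)&=\frac{DG_i\,XG_j}{\sqrt y}+G_i\sqrt y\,\partial_yXG_j,\\
\partial_z(G_iXG_j)&=\frac{\partial_zG_i\,\partial_zG_j}{y}+G_i\,\partial_zXG_j .
\end{align*}
For $i=1,2$, the function $DG_i$ is a linear combination of $G_0,G_1,G_2$ by \eqref{DG}. So the last claim follows from \eqref{q1}.
\end{proof}

We now define the corrector:
\begin{equation}\label{Psi}
q=2G_1^2+kG_1+\frac52k^2,\qquad \Psi=\frac18(\cB q-q)-\frac1{16}k^2 .
\end{equation}

\begin{lem}\label{corrector}
There are functions $R$ and $\rho$, with $R_z|_{y=0}=0$, such that
\begin{equation}\label{key}
\frac{G^2}{4y}=\cL\Psi+DR+\rho,
\end{equation}
\begin{equation}\label{Rrho}
\Big\|\frac{R_z}{\sqrt y}\Big\|\lesssim Y+\ep\|\nabla H\|,\qquad \Big\|\frac\rho y\Big\|\lesssim\ep\big(\|E\|+\|\nabla H\|\big).
\end{equation}
The function $\Psi$ is smooth up to $y=0$, vanishes there, and satisfies
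\begin{equation}\label{Psiest}
\begin{gathered}
{[\Psi]}\lesssim\ep K,\qquad \|X\Psi\|\lesssim\ep\|H\|,\\
\|\nabla X\Psi\|\lesssim Y+\ep\|\nabla H\|,\qquad \|G_zX\Psi\|\lesssim\ep^2\|\nabla H\| .
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
We write $\equiv$ for equality up to a function $\rho$ that satisfies the second bound in \eqref{Rrho}. By \eqref{Gj} and \eqref{q1}, $G_ie_j\equiv0$ and $\partial_zG_i\,\partial_zG_j\equiv0$. If $\rho\equiv0$, then $\cB\rho\equiv0$, by \eqref{dil} and $(\cB\rho)/y=\int_1^\infty(\rho/y)_{(s)}\,ds/s$. We shall use the product rule
\begin{equation}\label{prod}
\cL(F_1F_2)=F_1\cL F_2+F_2\cL F_1-\frac4y\,DF_1\,DF_2-2\,\partial_zF_1\,\partial_zF_2 .
\end{equation}

\textbf{Step 1.} \emph{Reduction from $G^2$ to $q$.} By \eqref{Gj},
$$
\cL k=\frac2y(h-6k+G_1)+e_1-e_2.
$$
Using $Dk=h-2k$, we obtain
$$
\cL(k^2)\equiv\frac4y\Big(k(h-6k+G_1)-(h-2k)^2\Big)=\frac4y\Big(-h^2+kG_1+\frac52D(k^2)\Big).
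$$
Also $G^2=(G_1+h)^2=G_1^2+D(G_1^2)+h^2$. We eliminate $h^2$, put $q_1=G_1^2+\frac52k^2$, and use $(Dq_1)/y=D(q_1/y)+q_1/y$. This gives
\begin{equation}\label{st1}
\frac{G^2}{y}\equiv\frac qy+D\Big(\frac{q_1}{y}\Big)-\frac14\cL(k^2).
\end{equation}

\textbf{Step 2.} \emph{Removal of $q/y$.} The function $q$ is a quadratic form in $G_1,G_2$ alone. By \eqref{DG}, \eqref{Gj} and \eqref{prod}, $\cL q\equiv q_2/y$, where $q_2$ is a quadratic form in $G_0,G_1,G_2$ with numerical coefficients. Next,
\begin{align*}
\bb\cdot\nabla\cB q-\cB(\bb\cdot\nabla q)=\int_1^\infty\Big(&2(U-U_{(s)})(Dq)_{(s)}\\
&+(u^3-u^3_{(s)})(q_z)_{(s)}\Big)\frac{ds}{s^2}.
\end{align*}
Here $|Dq|\lesssim\ep^2$ and $|q_z|\lesssim\ep\cA|G_z|$. For $s\ge1$ we have $|F-F_{(s)}|\le sy\,(\cA|F_y|)_{(s)}$. So the commutator is $\lesssim\ep y\int_1^\infty E_{(s)}\,ds/s$, and it is $\equiv0$ by \eqref{dil}.

With $L_0=2y\partial_y^2$, direct differentiation and two integrations by parts give, respectively,
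$$
L_0\cB q=-2q_y,\qquad \cB L_0q=-2q_y-\frac{2q}y+4\cB\Big(\frac qy\Big).
$$
Since $\cB-1=D\cB$, we conclude that
\begin{equation}\label{st2}
\cL(\cB q-q)\equiv(\cB-1)\frac{q_2}{y}+4\cB\Big(\frac qy\Big)-\frac{2q}y=\frac{2q}y+D\cB\Big(\frac{4q+q_2}{y}\Big).
\end{equation}
Now \eqref{st1} and \eqref{st2} give \eqref{key} with
$$
R=\frac{q_1}{4y}-\frac18\cB\Big(\frac{4q+q_2}{y}\Big),\qquad R_z=\frac14Xq_1-\frac18\cB X(4q+q_2).
$$
The quadratic forms are $O(y^2)$ at the axis, so $R_z\to0$ as $y\to0$. By \eqref{dil}, $\|(\cB f)/\sqrt y\|\le\|f/\sqrt y\|$. Thus the first bound in \eqref{Rrho} follows from \eqref{q1}.

\textbf{Step 3.} \emph{Estimates for $\Psi$.} Since $q/y^2$ is smooth up to $y=0$, so is $\Psi/y$. We have $\cB q-q=\cB Dq$ and $|Dq|\lesssim\ep(|h|+|k|)$. So $[\Psi]\lesssim\ep K$ by \eqref{hk}. Next,
$$
X\cB q=\int_1^\infty(Xq)_{(s)}\frac{ds}s,\qquad \sqrt y\,\partial_yX\cB q=-\frac{Xq}{\sqrt y}.
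$$
The bounds for $X\Psi$ and $\nabla X\Psi$ follow from these formulas, \eqref{dil} and Lemma \ref{quad}. Finally, by \eqref{dil},
$$
\|G_zX\Psi\|\le\Big\|\frac{G_z}{\sqrt y}\Big\|_{L^4}\Big\|\frac{\Psi_z}{\sqrt y}\Big\|_{L^4}\lesssim\ep\sum_{j=0}^2\Big\|\frac{\partial_zG_j}{\sqrt y}\Big\|_{L^4}^2,
$$
and \eqref{q1} finishes the proof.
\end{proof}

The new unknown and the total dissipation are
$$
W=\Gamma-X\Psi,\qquad \cD=\|\nabla W\|^2+Y^2+\ep^2\|\nabla H\|^2 .
$$

\begin{lem}\label{total}
For smooth axisymmetric $f\in H^1$,
\begin{equation}\label{dual}
\Big|\int f\,\cM W\Big|\le\Big(C\big(Y+\ep\|\nabla H\|+\ep\Sigma\big)+C_*\|\nabla\bu\|\Big)\|\nabla f\| .
\end{equation}
There are absolute constants $A_1,A_2\ge1$ such that
$$
\cE=\|W\|^2+A_1\int wH^2+A_2\ep^2\|H\|^2
$$
satisfies $\|\Gamma\|^2\lesssim\cE$, $\|\nabla\Gamma\|^2\lesssim\cD$ and
\begin{equation}\label{energy}
\frac{d\cE}{dt}+\cD\le C\ep^2\big(K^2\cD+\|S\|^2\big)+C_*\|\nabla\bu\|^2 .
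\end{equation}
\end{lem}
\begin{proof}
By \eqref{basic}, \eqref{comm} and \eqref{key},
$$
\cM W=\partial_yR_z+\partial_z\Big(\frac\rho y+\frac{(1-\chi^2)\Theta^2}{4y^2}\Big)+2\{U,\Psi\}.
$$
By Lemma \ref{known} i), $(1-\chi^2)\Theta^2/y^2\le C_*|\nabla\bu|$. We integrate by parts against $f$. No boundary term arises, because $R_z|_{y=0}=0$. Then \eqref{Rrho}, \eqref{tr2} and $[\Psi]\lesssim\ep K$ give \eqref{dual}. Taking $f=W$ and using \eqref{en}, we get
$$
\frac d{dt}\|W\|^2+\|\nabla W\|^2\le C\big(Y^2+\ep^2\|\nabla H\|^2+\ep^2\Sigma^2\big)+C_*\|\nabla\bu\|^2 .
$$
Add $A_1$ times \eqref{H2} and $A_2\ep^2$ times \eqref{H1}, choosing first $A_1$ and then $A_2$ large. This yields
$$
\frac{d\cE}{dt}+\cD\le C\ep^2\Sigma^2+C_*\|\nabla\bu\|^2.
$$
The bounds for $\Gamma=W+X\Psi$ follow from \eqref{Psiest}. With \eqref{Sigma} they give \eqref{energy}.
\end{proof}

\section{Proof of the regularity criteria}\label{S4}
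\noindent\textbf{Proof of Theorem \ref{main}.}

Replacing $K$ by $K+2\ep$, we may assume that $K\ge2\ep$, $\ep K\le2c_0$ and $\ep^2\le c_0\le1$. The quantity $\cE(T/2)$ is finite. By Lemma \ref{known} iii) and Lemma \ref{total}, it suffices to bound $\cE$ on $[T/2,T)$. It remains to estimate the shear term $S$ in \eqref{energy}.

\medskip
\textbf{Case 1.} Condition (1) holds.

Let $f=\cA|u^3_y|$. By \eqref{basic} and Lemma \ref{known} ii), $\|f\|\lesssim\|\Gamma\|$ and $\|\nabla f\|\lesssim\|\nabla\Gamma\|$. Note that $|G_z|\le|r\omega^r|1_{r\le\alpha}$. For $0<s<1$, \eqref{dil} and \eqref{form} give
$$
\|(G_z)_{(s)}f\|=s^{-1/2}\|G_zf_{(1/s)}\|\le s^{-1/2}\big(K^2\|\nabla f\|^2+g\|f\|^2\big)^{1/2}.
$$
Integrating in $s$, we obtain $\|S\|^2\lesssim K^2\cD+g\,\cE$. If $c_0$ is small, the terms with $\cD$ on the right of \eqref{energy} are absorbed, and
$$
\frac{d\cE}{dt}\le Cg\,\cE+C_*\|\nabla\bu\|^2 .
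$$
Since $g$ and $\|\nabla\bu\|^2$ are integrable on $(0,T)$, Gronwall's inequality bounds $\cE$.

\medskip
\textbf{Case 2.} Condition (2) holds.

We first verify \eqref{osc}. Since $\Theta-\overline\Theta=r^{-2}\int_0^rs^3\omega^3\,ds$ and $|\Theta-\overline\Theta|\le2\ep$, Fubini's theorem gives
\begin{equation}\label{BV}
\int_0^\alpha|\Theta-\overline\Theta|^2\frac{dr}r\le\ep\int_0^\alpha|\omega^3|\,r\,dr .
\end{equation}
The hypotheses persist when $\alpha$ is decreased, so we may assume $\Lambda\alpha^2\le\ep$. As $|\omega^3|\le\omega^3+2\Lambda$, the last integral is at most $\Theta|_{r=\alpha}+\Lambda\alpha^2\le2\ep$. Thus \eqref{osc} holds, and Section \ref{S3} applies.

Next we estimate $S$. Let $\kappa=\sqrt y\,\cA|G_z|$. Then
$$
\kappa(y)\le\sqrt2\int_0^{\min\{y,\alpha^2/2\}}\Big(\frac{y'}y\Big)^{1/2}|\omega^r|\,dy' .
$$
By \eqref{ray}, $\kappa\lesssim K$ and $\int_0^\infty\kappa\,dy/y\lesssim K$. Hence $[\kappa]\lesssim K$. By \eqref{dil} and \eqref{tr1},
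\begin{equation}\label{Sa}
\big\|\cA|U_z|\cdot\cA|G_z|\big\|\le\int_0^1\Big\|\frac{\kappa_{(1/s)}U_z}{\sqrt y}\Big\|\,ds\lesssim K\|\nabla\Gamma\| .
\end{equation}
For the part of $S$ that contains $\Gamma$ we use the identity
$$
\cA F_1\cdot\cA F_2=\cA(F_1F_2)+\cA(DF_1\cdot\cA F_2)-\cA(DF_1)\cdot\cA F_2 .
$$
It follows from $\partial_y(yF_1\cA F_2)=F_1F_2+DF_1\cdot\cA F_2$ and $\cA F_1=F_1-\cA DF_1$. Take $F_1=|\Gamma|$ and $F_2=|G_z|$. Each of the last two terms is at most $\|\kappa\|_\infty\,\cA(\sqrt y\,|\Gamma_y|)$ in absolute value. So
\begin{equation}\label{Sb}
\big\|\cA|\Gamma|\cdot\cA|G_z|\big\|\lesssim\|\Gamma G_z\|+K\|\nabla\Gamma\| .
\end{equation}
Put $Z=\|W\nabla G\|$. By \eqref{Psiest}, $\|\Gamma G_z\|\le Z+C\ep^2\|\nabla H\|$. Since $u^3_y=U_z-\Gamma$, the estimates \eqref{Sa} and \eqref{Sb} give
\begin{equation}\label{Sfinal}
\|S\|^2\lesssim K^2\cD+Z^2 .
\end{equation}

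To control $Z$, we apply \eqref{wen} with $f=W$ and the weight $\tilde w=(G+2\ep)^2$. We have $\ep\le G+2\ep\le3\ep$ and
$$
\cL\tilde w=-2|\nabla G|^2+2(G+2\ep)e_0 .
$$
The lower bound on $\omega^3$ gives $G_y=\chi\omega^3+\chi'\Theta\ge-C_*$. Hence the second line of \eqref{wen} is at most $C_*\|W\|^2$. Moreover,
$$
\int|W||\nabla\tilde w||\nabla W|\lesssim\ep Z\|\nabla W\|,\qquad \|\nabla(\tilde wW)\|\lesssim\ep Z+\ep^2\|\nabla W\| .
$$
The two-dimensional Ladyzhenskaya inequality on the strip $\alpha/2\le r\le\alpha$ gives
\begin{align*}
\ep\int|e_0|W^2&\le C_*\|\nabla\bu\|\,\|W\|\big(\|W\|+\|\nabla W\|\big)\\
&\le\ep^2\|\nabla W\|^2+C_*\big(1+\|\nabla\bu\|^2\big)\|W\|^2 .
\end{align*}
We use \eqref{dual} with $f=\tilde wW$, and then Young's inequality. The result is
\begin{equation}\label{Z}
\frac d{dt}\int\tilde wW^2+Z^2\le C\ep^2\big(\cD+\ep^2\Sigma^2\big)+C_*\big(1+\|\nabla\bu\|^2\big)(1+\cE).
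\end{equation}
Let $\widetilde\cE=\cE+\int\tilde wW^2$. Adding \eqref{energy} and \eqref{Z}, and using \eqref{Sigma} and \eqref{Sfinal}, we obtain
$$
\frac{d\widetilde\cE}{dt}+\cD+Z^2\le C\big(\ep^2K^2+\ep^2\big)\big(\cD+Z^2\big)+C_*\big(1+\|\nabla\bu\|^2\big)\big(1+\widetilde\cE\big).
$$
For small $c_0$ the first term on the right is absorbed. Gronwall's inequality then bounds $\widetilde\cE$, and hence $\cE$, on $[T/2,T)$. This completes the proof. $\hfill\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cornorm}.}

By \eqref{BV}, the left side of \eqref{osc} is at most $\ep K\le(\ep+K)^2$. H\"older's inequality in Lorentz spaces and the embedding $\dot H^1(\R^3)\subset L^{6,2}(\R^3)$ give \eqref{form} with $g=0$ and $CK$ in place of $K$. So condition (1) holds with the constant $C(\ep+K)$, and Theorem \ref{main} applies if $c_1$ is small. $\hfill\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{corcone}.}

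Let $\ep=(c_0/(3L))^{1/2}$. Then \eqref{small} holds by the maximum principle. Decrease $\alpha$ so that $\Lambda\alpha^2\le\ep$. We have $\omega^3\ge-\Lambda$ for $r\le\alpha$, and
$$
\int_0^\alpha|\omega^r|\,r\,dr\le L\,\Theta|_{r=\alpha}+\Lambda\alpha^2\le2L\ep .
$$
So condition (2) holds with $K=2L\ep$, and $\ep(\ep+K)\le3L\ep^2=c_0$. $\hfill\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{corrate}.}

Choose $\ep>0$ with $\ep(\ep+K)\le\min\{c_0,c_1\}$. Then decrease $\alpha$ until \eqref{small} holds. This does not increase $K$, so Theorem \ref{main} or Corollary \ref{cornorm} applies. $\hfill\Box$

\end{document}
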